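\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{The hidden constraint of relativistic worldlines in curved spacetime:\\
a convergent sum over timelike paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relativistic point particle is a basic test for the quantization of generally covariant
systems. Koch and Mu\~noz added a hidden constraint to its Hamiltonian action and recovered, by a
formal calculation, the free Klein--Gordon kernel without gauge fixing. We extend the constraint to
arbitrary gravitational and electromagnetic fields and show that it turns the Hamiltonian path
integral into an absolutely convergent sum over timelike geodesic polygons. With the weight
$\cos(M\tau)/\tau$ for a step of proper time $\tau$, and after a mass renormalization, this sum is
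proved to tend to the retarded Klein--Gordon propagator on every globally hyperbolic spacetime of
dimension $d\le5$, with error $O(M^{-2})$. For $d\ge6$ it has no limit, even in flat space, but an
explicit change of the measure restores convergence in all dimensions. No Wick rotation, gauge
fixing, or cutoff on boosts is used, and caustics are allowed.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%
\section{Introduction}

A path integral (PI) for a generally covariant theory faces several difficulties at once. The action
is not quadratic, the lapse is a gauge variable, and the Lorentz group has infinite volume. One
usually responds by changing the action, fixing a gauge, and rotating to Euclidean signature. It is
useful to know whether these steps are really needed, in particular because a generic spacetime has
no Euclidean counterpart.

All three difficulties are present for the relativistic point particle (RPP),
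\be\label{actL}
S=\mp m_0\int d\lambda\,\sqrt{g_{\mu\nu}\dot x^\mu\dot x^\nu}+\int A_\mu dx^\mu .
\ee
The earlier work closest to a direct sum over its paths can be grouped as follows:
\begin{itemize}
\item[a)] In Euclidean space, polygons weighted by their length give the free propagator after a
mass renormalization~\cite{Polyakov}. On Riemannian manifolds, geodesic polygons converge to
Brownian motion, with a curvature term that depends on the measure~\cite{Jorgensen,AD}. These
arguments use positive weights.
\item[b)] On causal sets, sums over causal chains give the retarded propagator in flat
space~\cite{Johnston} and in certain curved settings~\cite{NDS,Kastrati}. There the elementary step
is already an approximation to the massless Green function.
\item[c)] Lorentz invariant retarded integral operators can approximate the wave operator
pointwise, also in curved space~\cite{BBD}. This does not control their inverses, which can be
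unstable~\cite{ASS}.
\item[d)] Koch, Mu\~noz, and Reyes observed that the free action is invariant under local rotations
of the velocity~\cite{KMR}. Dividing out these rotations gave free correlation functions in
Euclidean and Minkowski space~\cite{KMstep,KMmink}. In Ref.~\cite{KM}, Koch and Mu\~noz represented
the symmetry by a hidden constraint in the Hamiltonian action.
\end{itemize}
Our starting point is Ref.~\cite{KM}. Its calculation is formal, leaves the measure unspecified, and
uses momentum conservation. This raises three questions. Does the constraint survive in external
fields? Is there an explicit measure for which its PI exists? If so, does that PI give the
Klein--Gordon propagator?

We answer all three positively, for every globally hyperbolic spacetime. To our knowledge, this is
the first convergence proof for a Lorentzian sum over paths with the action (\ref{actL}) on a
general background. The sum over the number of steps and the tuning of the weight per step are taken
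from a). The main new tool is the estimate (\ref{key}), which takes the place of positivity.

Section~\ref{secII} constructs the PI and states the result. Section~\ref{secIII} contains the
proof, and Section~\ref{secIV} discusses its scope.

%%%%%%%%%%%%%%%%
\section{Hamiltonian PI for the RPP in external fields}\label{secII}

Let $(\mathcal M,g)$ be a smooth globally hyperbolic spacetime of dimension $d\ge2$ and signature
$(+,-,\dots,-)$, and let $A$ be a smooth real one-form. We write $\nabla^A=\nabla-iA$ and
$P=g^{\mu\nu}\nabla^A_\mu\nabla^A_\nu$, and $J^-(x)$ is the causal past of $x$. The table lists the
four criteria of Ref.~\cite{KM} and the form in which they will be met.

\begin{center}
\begin{tabular}{|p{0.6cm}|p{6.3cm}|p{8.3cm}|}
\hline
&Criterion&Result on a general background\\ \hline
1)&The constraint reflects the velocity rotations&
It reduces each slice exactly to the square root action, with a rotation invariant measure\\ \hline
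2)&There is an additional local symmetry&It holds off shell, for finite transformations\\ \hline
3)&The classical motion is unchanged&One obtains the Lorentz force law\\ \hline
4)&The PI gives the Klein--Gordon propagator&
It converges to the retarded propagator, with all derivatives and with a rate\\ \hline
\end{tabular}
\end{center}

\subsection{The free particle: Summary}

In Ref.~\cite{KM} the position integrals are done first. They set all canonical momenta equal to one
vector $\pi$. Each slice except the last then contributes
\be
\int d^{d-1}N_o\;\Omega\;\delta\big(\pi^2(1+N_o^2)-m^2\big),
\ee
where $N_o$ is the transverse part of the new multiplier. The measure factor $\Omega$ is assumed to
make this equal to one. On the last slice $N_o$ is set to zero, which leaves the kernel
$\delta(\pi^2-m^2)$.

In external fields the first step is not available. We will do the position integrals last, and
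impose the hidden constraint on every slice.

\subsection{Ansatz for the constraint}

We keep the constraint of Ref.~\cite{KM} and couple it minimally,
\be\label{S1}
S=\int d\lambda\,\big[\dot x\cdot(p-\phi+A)-n(p^2-m_0^2)\big],\qquad
\phi^\mu=N^\mu p^2-p^\mu(N\cdot p).
\ee
All products are taken with $g(x)$, and $m_0>0$ is a bare mass. One has $\phi=p^2N_o$, where $N_o$
is the part of $N$ orthogonal to $p$.

\subsection{Equations of motion}

Varying $n$ and $N$ gives $p^2=m_0^2$ and $\dot x=e\,p$ for some function $e$. The variation of $p$
then gives
\be
(e-2n)\,p+e\,\phi=0 .
\ee
Since $p\cdot\phi=0$, a worldline with $\dot x\neq0$ has $e=2n$ and $\phi=0$. The new term in the
action is
\be
\dot x\cdot\phi=\tfrac12(\dot x^\mu p^\nu-\dot x^\nu p^\mu)(N_\mu p_\nu-N_\nu p_\mu),
\ee
and both factors now vanish. It therefore does not contribute to the variation of $x$. Thus the
solutions are exactly those of the usual charged particle, supplemented by an arbitrary
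$N\parallel p$.

\subsection{Local transformations}

The action depends on $p$ and $N$ only through $p^2$ and $\pi=p-\phi$. It is therefore invariant
when $p$ and $N$ are rotated, at fixed $x$ and $n$, by any $\lambda$-dependent Lorentz
transformation that fixes $\pi(\lambda)$. Like the transformation of Ref.~\cite{KM}, this local
symmetry is hidden, since it acts trivially on solutions.

To define the velocity rotations themselves, choose an orthonormal frame at the final point and
transport it in parallel along the path. The frame components of $\dot x$ determine the path, by
Cartan development. The Wilson line $e^{i\int A}$ is the $U(1)$ part of the same parallel transport.
In these components the rest of (\ref{S1}) has its flat form, so it is invariant when $\dot x$, $p$,
and $N$ are rotated together in a $\lambda$-dependent way. Such a rotation moves the initial point.
For this reason we do not divide it out, but only choose a measure that respects it.

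\subsection{Path integral}

A path with $F$ slices that ends at $x_0=x$ is a geodesic polygon with vertices
$x_l=\exp_{x_{l-1}}(-v_l)$. Each slice has unit parameter length. Along it $n$ is constant and $p,N$
are parallel. We integrate over $n$, $N_o$, and $p$, in this order. The first integral sets
$p=m_0\hat p$ with $\hat p^2=1$, and the second gives a delta function of the part $v_\perp$ of $v$
orthogonal to $\hat p$. For $v^2\ne0$ and $\tau=\sqrt{v^2}$ one finds
\begin{align}\nonumber
\frac{m_0^d}{(2\pi)^d}\int d^dp\int d^{d-1}N_o\int dn\;e^{i[v\cdot(p-\phi)-n(p^2-m_0^2)]}
&=\frac12\int_{\hat p^2=1}d\hat p\;\delta^{d-1}(v_\perp)\,e^{im_0v\cdot\hat p}\\ \label{slice}
&=\theta(v^2)\,\frac{\cos m_0\tau}{\tau^{d-1}} .
\end{align}
Thus the hidden constraint removes all spacelike steps and leaves the phases of (\ref{actL}), one
for each sign of the energy. No gauge has been fixed. We multiply (\ref{slice}) by a measure factor
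$\Omega(\tau)$ and keep the future directed steps. This defines the model. The multipliers will not
appear again, and $n$ will denote an integer.

To specify $\Omega$, let $W_\beta$ be the retarded kernel of $(\Box+M^2)^{-\beta}$ in Minkowski
space. It is the distribution, entire in $\beta$ and supported in the future cone, with
\be\label{laplace}
\int d^dv\,e^{-\xi\cdot v}\,W_\beta(v)=(\xi^2+M^2)^{-\beta}
\ee
for $\mathrm{Re}\,\xi$ future timelike. It follows that
\be\label{Wid}
W_0=\delta,\qquad(\Box+M^2)W_{\beta+1}=W_\beta,\qquad
\partial_\mu W_{\beta+1}=\frac{v_\mu}{2\beta}\,W_\beta .
\ee
Expanding (\ref{laplace}) in $M^2$ and using the massless Riesz kernels~\cite{Riesz,BGP} gives,
inside the cone,
\be\label{bessel}
W_\beta=\frac{(\tau/M)^{\beta-d/2}J_{\beta-d/2}(M\tau)}{2^{\beta+d/2-1}\pi^{d/2-1}\Gamma(\beta)} .
\ee
For $\beta>d/2-1$ this locally integrable function is the whole distribution. We consider two step
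weights $w_M$. Each has a Laplace transform $f(\xi^2/M^2)$ with $f(0)=1$ and
$\kappa\equiv-f'(0)>0$.

\emph{Measure I.} Take $m_0=M$ and $\Omega\propto\tau^{d-2}$. With $\alpha=(d-1)/2$, the normalized
weight is
\be\label{wI}
w_M=\frac{2M^{d-1}}{(4\pi)^\alpha\Gamma(\alpha)}\,\frac{\cos M\tau}{\tau}=M^{2\alpha}W_\alpha,
\qquad f(z)=(1+z)^{-\alpha},\qquad\kappa=\alpha .
\ee

\emph{Measure II.} Fix an integer $n>d/2$ and let $Q(z)=2\mathsf T_n(z+\cos\frac{\pi}{3n})$, where
$\mathsf T_n(\cos\vartheta)=\cos n\vartheta$. Then $Q$ has $n$ simple negative zeros $-\nu_l^2$, and
$Q-1$ has $n$ simple real zeros, the largest of which is $0$. Take
\be\label{wII}
f(z)=\frac1{Q(z)}=\sum_{l=1}^n\frac{r_l}{z+\nu_l^2},\qquad
w_M=M^2\sum_{l=1}^n r_l\,W_1\big|_{M\to\nu_lM}.
\ee
The expansion of $f$ in $1/z$ starts at $z^{-n}$. Hence the singularities on the cone cancel,
$w_M=O(\tau^{2n-d})$ there, and $w_M$ is a function bounded by $CM^d$. We set
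$\Omega=\tau^{d-1}w_M$ and keep $m_0$ fixed, so that a step has the weight $w_M\cos m_0\tau$.

Both cases are contained in the transfer operator
\be\label{T}
(Tu)(x)=\Big(1-\frac{V(x)}{M^2}\Big)^{\kappa}\int d^dv\;w_M(v)\,a(x,v)\,e^{i\int A}\,
u\big(\exp_x(-v)\big).
\ee
The integral runs over all future timelike $v$ for which the geodesic exists, and $\int A$ is taken
along it towards $x$. One has $a=1$ for measure I and $a=\cos m_0\tau$ for measure II. More
generally we allow any smooth $M$-independent $a$ with $a(x,v)=1+O(|v|^2)$ at $v=0$.

The smooth real function $V$ fixes the normalization of a slice. Only a compact region will
contribute to any amplitude, so we may assume that $V$ is bounded and $M^2>\sup|V|$. For measure I in
flat space, with $A=0$, $a=1$, and $V=m^2$, the symbol of $T$ is
$[(M^2-m^2)/(M^2-p^2)]^\alpha$. A slice thus contributes a factor of one on the physical mass shell,
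as in Ref.~\cite{KM}.

The PI with a source $j\in C_c^\infty(\mathcal M)$ is the sum over all polygons,
\be\label{Z}
Z_Mj=\frac{\kappa}{M^2}\sum_{F=1}^\infty T^Fj .
\ee
It will be compared with the retarded Green operator $H^{-1}_{\rm ret}$ of
\be\label{H}
H=P+V+(\Box_va)(x,0).
\ee

\medskip\noindent\textbf{Theorem.}
{\it
\begin{itemize}
\item[(i)] For both measures and all $d$, the integrals and the sum in (\ref{Z}) converge absolutely
and define a smooth function.
\item[(ii)] For measure I with $2\le d\le5$, and for measure II with any $d\ge2$,
\be\label{main}
Z_Mj=H^{-1}_{\rm ret}\,j+O(M^{-2})\qquad(M\to\infty),
\ee
uniformly on compact sets and with all derivatives. In the same sense, $Z_Mj$ has an asymptotic
expansion to all orders in $M^{-2}$.
\item[(iii)] For measure I with $d\ge6$, in Minkowski space with $A=0$, $a=1$, and $V=m^2$, there is
a source $j$ for which $Z_Mj$ has no limit, even as a distribution.
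\end{itemize}}

In flat space the limit is easy to anticipate, because (\ref{Z}) is a geometric series in momentum
space. The difficulty in curved space is that a step with $\tau\sim1/M$ need not be short. It can
follow a light ray for a macroscopic distance. Moreover, $w_M$ is neither positive nor integrable
over the cone, so no central limit theorem applies.

%%%%%%%%%%%%%%%%
\section{The continuum limit}\label{secIII}

We use three standard facts about globally hyperbolic spacetimes~\cite{BS,BGP}. There is a smooth
function $t:\mathcal M\to\mathbb R$ with timelike gradient whose level sets are Cauchy surfaces. The
causal relation is closed, and the sets $J^-(q)\cap\{t\ge t_0\}$ are compact. Finally, $P$ plus any
smooth potential has a unique inverse on the smooth functions that vanish for $t\le t_0$, and this
inverse is retarded. We choose $t$ to increase towards the future, with $j=0$ for $t\le0$.

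\subsection{The sum over slices}

Fix $q\in\mathcal M$ and let $x\in J^-(q)\cap\{t\ge0\}$. Use orthonormal frames adapted to $t$.
Every inextendible causal geodesic through $x$ crosses $t=0$ once and transversally. If its tangent
at $x$ is normalized to have time component one, the crossing parameter is continuous on a compact
set of initial data. Hence the pairs $(x,v)$ with $v$ in the closed future cone and
$t(\exp_x(-v))\ge0$ form a compact subset of the domain of the exponential map. On this subset
\be\label{drop}
t(\exp_x(-v))\le t(x)-c\,v^0,\qquad c>0 .
\ee

Let $u$ be smooth and zero for $t\le0$. Denote by $|u|_{k,t'}$ its $C^k$ norm on
$J^-(q)\cap\{t\le t'\}$. At fixed frame components of $v$, derivatives with respect to $x$ pass
under the integral in (\ref{T}) and do not act on $w_M$. For bounded $v$ one has $|w_M|\le
CM^d/\tau$, and $\int_{|\vec v|<v^0}d^{d-1}\vec v/\tau=C(v^0)^{d-2}$. With (\ref{drop}) this gives
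\be\label{volterra}
|Tu|_{k,t'}\le C_kM^d\int_0^{t'}dt''\,|u|_{k,t''} .
\ee
For $k=0$ the same bound holds with the integrand of (\ref{T}) replaced by its modulus. Thus the
$F$-th term of (\ref{Z}) is $O\big((C_kM^dt(q))^F/F!\big)$. This proves (i), and shows that
\be\label{renewal}
(1-T)\,Z_Mj=\kappa M^{-2}\,Tj .
\ee
The exponential map was never inverted, so conjugate points play no role.

\subsection{Expansion for large $M$}\label{secexp}

Let $\Phi(x,v)=a\,e^{i\int A}u(\exp_x(-v))$. By the compactness just shown, one can cut $\Phi$ off
to a test function of $v$ without changing (\ref{T}). Write it as a superposition of
$e^{-\xi\cdot v}$ with $\xi=(1+i\omega,i\vec k)$ and rapidly decreasing coefficients. Integration
against $w_M$ replaces each exponential by $f(\xi^2/M^2)$.

For $\mu>0$ and $\epsilon=(\vec k^2+\mu)^{1/2}$ one has
$|\xi^2+\mu|=|1+i(\omega-\epsilon)|\,|1+i(\omega+\epsilon)|\ge1$, and hence
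$|1+\xi^2/\mu|^{-1}\le1+|\xi^2|$. The remainder after $n$ terms of the Taylor series of
$f(\xi^2/M^2)$ is therefore at most $M^{-2n}$ times a polynomial in $|\xi|$. Consequently
\be
\int d^dv\,w_M\Phi\sim\sum_{l\ge0}\frac{f^{(l)}(0)}{l!\,M^{2l}}\,(\Box_v^l\Phi)(x,0),
\ee
locally uniformly in $x$ and with all derivatives. The covariant Taylor formula
\be
e^{i\int A}u(\exp_x(-v))=u-v^\mu\nabla^A_\mu u+\tfrac12v^\mu v^\nu\nabla^A_\mu\nabla^A_\nu u+\dots
\ee
gives $\Box_v\Phi(x,0)=(P+\Box_va(x,0))u$. Thus, on each fixed $u$,
\be\label{consist}
1-T\sim\kappa M^{-2}\big(H+M^{-2}H_1+M^{-4}H_2+\dots\big),
\ee
where the $H_l$ are differential operators.

Equation (\ref{renewal}) can now be solved as a formal series $\sum_lM^{-2l}u_l$. One finds
$u_0=H^{-1}_{\rm ret}j$, and each further $u_l$ follows by applying $H^{-1}_{\rm ret}$ to known
terms. By Borel's lemma there are smooth functions $\tilde u_M$, zero for $t\le0$, with this
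asymptotic series.

Call a family of functions \emph{negligible} on a set if each of its derivatives is uniformly
$O(M^{-n})$ there, for every $n$. By (\ref{volterra}), (\ref{renewal}), and (\ref{consist}), the
error $e_M=Z_Mj-\tilde u_M$ has the property that
\be\label{error}
(1-T)e_M\ \text{ is negligible on compact sets.}
\ee
To prove (ii) it remains to show that $e_M$ is negligible too. As in Strang's treatment of
difference schemes~\cite{Strang}, the high order of the approximation means that a bound on
$(1-T)^{-1}$ by any power of $M$ is sufficient. We first derive such a bound in a small region.

\subsection{Energy estimate and functions of $P$}

Let $D=J^-(q)\cap\{t\ge t_0\}$ be contained in a small convex normal chart $O$. Let $\mathcal F$
consist of the restrictions to $D$ of smooth functions that vanish for $t\le t_0$, with the norms
\be
\|u\|_s^2=\sum_{|\nu|\le s}\int_De^{-2\gamma t}\,|\partial^\nu u|^2 .
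\ee
Write $G_\mu$ for the retarded inverse of $P+\mu$ on $\mathcal F$. For each $s$ and all large
$\gamma$,
\be\label{energy}
\|G_\mu u\|_{s+1}+\sqrt\mu\,\|G_\mu u\|_s\le\frac{C_s}{\gamma}\,\|u\|_s\qquad(\mu\ge0).
\ee
Here and below, constants in norm estimates are independent of $\mu$, $M$, and $\gamma$.

This is the usual energy estimate, and we recall why it is uniform in $\mu$. Let $\Theta$ be the
stress tensor of $\psi=G_\mu u$ as a free field of mass squared $\mu+1$. Apply the divergence
theorem to $e^{-2\gamma t}\Theta^{\rho\sigma}\partial_\sigma t$. The flux through the light cone has
the favorable sign. The energy density is comparable to $|\partial\psi|^2+(1+\mu)|\psi|^2$ and
dominates all components of $\Theta$. The operator $P+\mu$ differs from $\Box_g+\mu+1$ by a first
order operator that does not contain $\mu$, and this is absorbed for large $\gamma$. One obtains the
case $s=0$. Higher $s$ follow because the commutators $[P+\mu,\partial^\nu]$ do not contain $\mu$
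either.

We also need functions of $P$, in the sense of Refs.~\cite{Bala,Hirsch}. The identity
$(1+\mu)G_\mu=1+G_\mu(1-P)$ shows that $(1+\mu)G_\mu$ is uniformly bounded with a loss of two
derivatives, and that it tends to $1$ on $\mathcal F$ as $\mu\to\infty$. Hence, in a finite sum of
expressions
\be\label{calc}
\int d\rho(\mu_1,\dots,\mu_n)\prod_{l=1}^n\frac1{z+\mu_l},\qquad
\int d|\rho|\,\prod_{l=1}^n\frac1{1+\mu_l}<\infty,
\ee
one can substitute $G_{\mu_l}$ for $(z+\mu_l)^{-1}$.

If such a sum vanishes for all $z>0$, the resulting operator vanishes. To see this, put
$\varphi(\mu)=(G_\mu u)(x)$. By the resolvent identity, $(G_{\mu_1}\cdots G_{\mu_n}u)(x)$ is
$(-1)^{n-1}$ times the divided difference of $\varphi$. The latter is the integral of
$\varphi^{(n-1)}(\sum\vartheta_l\mu_l)$ over a simplex. By Feynman's parameter formula it is bounded
by $\sup_\mu(1+\mu)^n|\varphi^{(n-1)}|\,\prod_l(1+\mu_l)^{-1}$. The sum is thus a linear functional
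of $\varphi$, continuous for the norm $\max_{l<n}\sup_\mu(1+\mu)^{l+1}|\varphi^{(l)}|$, where $n$ is
now the largest number of factors. This functional annihilates $(z+\mu)^{-1}$ and, by
differentiation in $z$, all $(1+\mu)^{-l}$ with $l\ge1$. Since $(1+\mu)^n\varphi^{(n-1)}$ has a
limit at infinity, it is a uniform limit of polynomials in $(1+\mu)^{-1}$. Integrating $n-1$ times
from infinity shows that $\varphi$ is in the closed span of the $(1+\mu)^{-l}$, which proves the
claim.

Scalar identities between expressions (\ref{calc}) therefore hold for the operators. We put
\be\label{powers}
\Lambda=P+M^2,\qquad G=\Lambda^{-1},\qquad
\Lambda^{-1/2}=\frac2\pi\int_0^\infty d\omega\,G_{M^2+\omega^2},
\ee
which defines $\Lambda^{-\beta}$ for $\beta=\frac12,1,\frac32,\dots$, with the usual product rule.
In particular $\Lambda^{-3/2}=\frac4\pi\int_0^\infty d\omega\,G^2_{M^2+\omega^2}$ is uniformly
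bounded in $\|\cdot\|_0$ for $M\ge1$, by (\ref{energy}).

\subsection{Comparison of one slice with a power of the Green operator}

Let $K_\beta$ be the integral in (\ref{T}) with $W_\beta$ in place of $w_M$. The aim of this
subsection is to show that, for $\beta=\frac12,1,\frac32,\dots$ and $u\in\mathcal F$,
\be\label{key}
\big\|(K_\beta-\Lambda^{-\beta})u\big\|_s\le C\,\big\|\Lambda^{-\beta-1}u\big\|_{s+1}.
\ee
The first step is the Hadamard construction~\cite{BGP} with the mass kept in the kernels. Related
expansions for powers and resolvents are given in Refs.~\cite{Ronge,DW}.

\emph{Step 1: Hadamard expansions.}
For $x,y\in O$ write $y=\exp_x(-v)$ and $W_\beta(x,y)=W_\beta(v)$. In normal coordinates for $x$
centered at $y$, let $E$ be the radial Euler field and let $U=|\det g|^{-1/4}e^{i\int_y^xA}$. For a
smooth $M$-independent function $b(x,y)$, denote by $[b]_\beta$ the operator on $\mathcal F$ with
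kernel $b\,UW_\beta$. Causal curves between points of $D$ stay in $D$. Hence $K_\beta=[b]_\beta$ for
a smooth $b$ with $b(x,x)=1$, which contains $a$ and the Jacobian of the exponential map.

The Gauss lemma and (\ref{Wid}) give, with $\ell=E\ln\sqrt{|\det g|}$,
\be
\mathrm{grad}\,W_{\beta+1}=\frac{W_\beta}{2\beta}\,E,\qquad
(\Box_g+M^2)W_{\beta+1}=\Big(1+\frac{\ell}{2\beta}\Big)W_\beta,\qquad
\nabla^A_EU=-\frac\ell2\,U .
\ee
By the Leibniz rule, with $Lb=U^{-1}P(Ub)$,
\be\label{transport}
\Lambda\,[b]_{\beta+1}=[\,b+\beta^{-1}Eb\,]_\beta+[Lb]_{\beta+1}.
\ee
This holds for large $\mathrm{Re}\,\beta$ and extends by analytic continuation. Let $x_\vartheta$,
$0\le\vartheta\le1$, be the geodesic from $y$ to $x$. The inverse of $1+\beta^{-1}E$ is
$I_\beta b=\beta\int_0^1d\vartheta\,\vartheta^{\beta-1}b(x_\vartheta,y)$. Thus
\be\label{recursion}
G\,[b]_\beta=[I_\beta b]_{\beta+1}-G\,[LI_\beta b]_{\beta+1},\qquad G=[1]_1-G\,[L1]_1,
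\ee
where the second identity comes from $b=1$, $\beta\to0$ in (\ref{transport}).

Call an operator \emph{$k$-small} if its kernel is $C^k$ on $D\times D$, vanishes unless
$y\in J^-(x)$, and has $C^k$ norm $O(M^{-k})$. Since $|J_\nu|\le1$ for $\nu\ge0$, equations
(\ref{Wid}) and (\ref{bessel}) show that $[b]_\beta$ is $k$-small for $\beta>d/2+2k$. If $R$ is
$k$-small, then $GR$ is $(k-d)$-small. This follows by applying (\ref{energy}), at fixed $\gamma$,
and Sobolev embedding to $R(\cdot,y)$ and its $y$-derivatives.

We say that $X$ has \emph{order} $\beta$ and \emph{leading amplitude} $b_0$ if there are
$M$-independent amplitudes $b_l$ such that, for each $k$, the operator
$X-\sum_{l<n}[b_l]_{\beta+l}$ is $k$-small for all large $n$. By iteration of (\ref{recursion}),
$GX$ then has order $\beta+1$ and leading amplitude $I_\beta b_0$. Each amplitude and each remainder
bound involves only finitely many derivatives of the $b_l$. In the same way, $G$ has order $1$ and
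leading amplitude $1$.

Insert the expansion of $G$ into (\ref{powers}). By (\ref{laplace}), the $\omega$ integral turns
$W_{1+l}$ into a constant multiple of $W_{1/2+l}$, and the constant is one for $l=0$. It turns
$k$-small remainders into $(k-1)$-small ones. Since $I_\beta1=1$, it follows that every
$\Lambda^{-\beta}$ has order $\beta$ and leading amplitude $1$.

\emph{Step 2: Factorization.}
For a smooth function $c(x,y)$, let $G^c$ be the operator with kernel $c(x,y)G(x,y)$. Cut $c$ off in
$y$ outside a neighborhood of $D$, and expand it in a Fourier series in the chart,
$c=\sum_{\bf n}c_{\bf n}(x)\chi_{\bf n}(y)$. All derivatives of the $c_{\bf n}$ decrease rapidly in
$\bf n$, while those of the exponentials $\chi_{\bf n}$ grow polynomially. Then
$G^c=\sum c_{\bf n}G\chi_{\bf n}$, and
\be\label{Gc}
G^c\Lambda=\sum_{\bf n}c_{\bf n}\big(\chi_{\bf n}+G\,(\chi_{\bf n}P-P\chi_{\bf n})\big).
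\ee
The commutator is of first order and does not contain $M$. By (\ref{energy}), $G^c\Lambda$ is
uniformly bounded in $\|\cdot\|_s$ for $s\ge1$.

Apply Step 1 to each term $c_{\bf n}G\chi_{\bf n}\Lambda^{-\beta}$ and sum. One finds that
$G^c\Lambda^{-\beta}$ has order $\beta+1$. In the variables $(x,v)$ its leading amplitude is
\be\label{abel}
b(x,v)=\beta\int_0^1d\vartheta\,(1-\vartheta)^{\beta-1}c(x,\vartheta v).
\ee
The cutoff has no effect here, because only causal geodesics within $D$ are involved.

Every smooth $b$ is of this form. Indeed, for an integer $n>\beta$ take the smooth function
\be\label{abelinv}
c(x,v)=\frac1{\Gamma(\beta+1)\Gamma(n-\beta)}\int_0^1d\vartheta\,\vartheta^\beta
(1-\vartheta)^{n-\beta-1}\,\partial_\vartheta^n\big[\vartheta^nb(x,\vartheta v)\big].
\ee
On a monomial of degree $l$ in $v$, the map (\ref{abel}) is multiplication by
$\Gamma(\beta+1)\,l!/\Gamma(\beta+l+1)$, and (\ref{abelinv}) is multiplication by the reciprocal.
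Polynomials are dense in $C^n$ along each ray, so (\ref{abelinv}) solves (\ref{abel}).

Now let $X$ be any operator of order $\beta+1$. Subtracting a suitable $G^{c_0}\Lambda^{-\beta}$
raises its order by one. By repetition, for any $k$ there is an $n$ with
\be
X=\sum_{l<n}G^{c_l}\Lambda^{-\beta-l}+R,\qquad R\ \text{$k$-small}.
\ee
Put $\psi=\Lambda^{-\beta-1}u$. The $l$-th term applied to $u$ is $(G^{c_l}\Lambda)G^l\psi$, and its
norm is at most $C\|\psi\|_s$.

For the remainder, write $u=\Lambda^{n'}\psi$ with $n'=\beta+1$ if $\beta$ is an integer, and
$u=\Lambda^{n'}\Lambda^{-3/2}\psi$ with $n'=\beta+\frac52$ otherwise. Integrate the differential
operator $\Lambda^{n'}$ by parts onto the kernel of $R$. For $x$ in the interior of $D$ there are no
boundary terms, since $R(x,\cdot)$ vanishes near the light cone of $q$ and elements of $\mathcal F$
vanish to all orders at $t=t_0$. For $k\ge s+2n'$, the resulting kernel and its first $s$
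derivatives are uniformly bounded. On its support $e^{-\gamma(t(x)-t(y))}\le1$, so
$\|Ru\|_s\le C\|\psi\|_0$. Altogether,
\be\label{dominate}
\|Xu\|_s\le C\,\|\Lambda^{-\beta-1}u\|_s\qquad(X\text{ of order }\beta+1,\ s\ge1).
\ee

\emph{Step 3: The difference.}
For $K_\beta=[b]_\beta$, Taylor's formula gives $b-1=Y^\mu v_\mu$ with smooth $Y^\mu$. Since
$\partial W_{\beta+1}/\partial x^\mu=v_\mu W_\beta/2\beta$,
\be
K_\beta-\Lambda^{-\beta}=2\beta\,\partial_\mu\circ[Y^\mu]_{\beta+1}
-2\beta\,[U^{-1}\partial_\mu(UY^\mu)]_{\beta+1}+\big([1]_\beta-\Lambda^{-\beta}\big).
\ee
Each term is an operator of order $\beta+1$ followed by at most one derivative. Thus
(\ref{dominate}) implies (\ref{key}).

\subsection{Stability}

For both measures $f$ is a finite sum of terms $r(z+\nu^2)^{-\beta}$. Call a function \emph{good} if
it equals $\int d\rho(\sigma)/(z+\sigma)$ for a finite signed measure $\rho$ on $[0,\infty)$. If $h$
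is good, then $h(P/M^2)=M^2\int d\rho(\sigma)\,G_{\sigma M^2}$, and (\ref{energy}) gives
\be\label{good}
\|h(P/M^2)u\|_{s+1}\le\frac{CM^2}{\gamma}\,\|u\|_s .
\ee
We claim that, for each term of $f$, the function
\be\label{h}
h(z)=\frac{(z+\nu^2)^{-\beta-1}}{1-f(z)}
\ee
is good. For measure II it equals $Q/[(z+\nu^2)^2(Q-1)]$. This is rational, vanishes at infinity,
and has only simple poles, all on $(-\infty,0]$.

For measure I it equals $1/[\zeta(\zeta^\alpha-1)]$ with $\zeta=1+z$. If $\alpha<2$, the only
solution of $\zeta^\alpha=1$ with $|\arg\zeta|\le\pi$ is $\zeta=1$. Cauchy's formula in the cut
plane for $d\le4$, and partial fractions for $d=5$, give
\begin{align}\label{h234}
h&=\frac1{\alpha z}-\frac1{z+1}-\frac{\sin\pi\alpha}{\pi}\int_0^\infty
\frac{\sigma^{\alpha-1}}{1+\sigma^{2\alpha}}\,\frac{d\sigma}{z+1+\sigma}&&(d=2,3,4),\\ \label{h5}
h&=\frac1{2z}-\frac1{z+1}+\frac1{2(z+2)}&&(d=5).
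\end{align}
These are good. This is where the restriction $d\le5$ enters.

Let $T_0$ be (\ref{T}) without its prefactor. Put $\hat f=f(P/M^2)$ and $\eta=(1-\hat f)u$. By
(\ref{h}),
\be
M^{2\beta}(P+\nu^2M^2)^{-\beta-1}u=M^{-2}\,h(P/M^2)\,\eta .
\ee
Applying (\ref{key}) with mass $\nu M$ to each term of $f$, and then (\ref{good}), gives
\be\label{st1}
\|(T_0-\hat f)u\|_s\le\frac C\gamma\,\|\eta\|_s .
\ee

We also need
\be\label{st2}
\|u\|_s\le C\Big(M+\frac{M^2}\gamma\Big)\|\eta\|_s .
\ee
This follows from (\ref{good}) whenever $f/(1-f)$ is good. For measure II this function is
$1/(Q-1)$. For measure I with $d=3,4,5$ it is $(1+z)h$, which is good by (\ref{h234}) and
(\ref{h5}). Indeed, the measures in these formulas have zero total mass and a finite first moment.

For measure I with $d=2$, use $(1-f)^{-1}=1+f+f^2+h$. Here $f^2$ and $h$ are good and
$\hat f=M\Lambda^{-1/2}$, so it suffices to bound $\Lambda^{-1/2}$ uniformly. The kernel of
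$K_{1/2}$ is bounded by $C/\tau$, which is integrable in either argument, and derivatives pass under
the $v$ integral. Schur's test therefore bounds $K_{1/2}$ uniformly in $\|\cdot\|_s$. By (\ref{key})
and (\ref{energy}),
\be
\|\Lambda^{-1/2}u\|_s\le\|K_{1/2}u\|_s+C\|G\Lambda^{-1/2}u\|_{s+1}
\le C\|u\|_s+\frac C\gamma\|\Lambda^{-1/2}u\|_s .
\ee
The last term is absorbed for large $\gamma$, which completes the proof of (\ref{st2}).

Finally,
\be
(1-V/M^2)^{-\kappa}(1-T)u=\eta-(T_0-\hat f)u+M^{-2}V_Mu,
\ee
where $V_M=M^2[(1-V/M^2)^{-\kappa}-1]$ is uniformly bounded on $D$ with all derivatives. By
(\ref{st1}) and (\ref{st2}), the last two terms have norm at most
$C(\gamma^{-1}+M^{-1})\|\eta\|_s$. Fix $\gamma$ large, and then take $M$ large, so that this is at
most $\frac12\|\eta\|_s$. Using (\ref{st2}) once more, one obtains for each $s$ and all large $M$
\be\label{stable}
\|u\|_s\le C_sM^2\,\|(1-T)u\|_s,\qquad u\in\mathcal F .
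\ee

\subsection{From small regions to the whole spacetime}

Let $\Sigma$ be the set of points with no neighborhood on which $e_M$ is negligible. It is closed
and contained in $\{t\ge0\}$. Suppose that it contains a point $x'$. Let $x_*$ minimize $t$ on the
compact set $\Sigma\cap J^-(x')$. Then $\Sigma\cap J^-(x_*)=\{x_*\}$.

Take a small convex normal chart $O$ around $x_*$. Choose $t_0<t_1<t(x_*)$ with
$J^-(x_*)\cap\{t\ge t_0\}\subset O$. When $q$ approaches $x_*$ from the future along a timelike
curve, the sets $J^-(q)$ decrease to $J^-(x_*)$. By compactness one can choose $q$ such that
$D=J^-(q)\cap\{t\ge t_0\}$ lies in $O$ and $J^-(q)\cap\{t\le t_1\}$ does not meet $\Sigma$.

Let $\chi(t)$ be smooth, zero for $t\le t_0$, and one for $t\ge t_1$. Then $(1-\chi)e_M$ is
negligible on $J^-(q)$. By (\ref{volterra}), so is $T(1-\chi)e_M$. This accounts for all steps that
enter $D$ from its past, however long they are. With (\ref{error}) it follows that
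$(1-T)\chi e_M$ is negligible on $D$. Now (\ref{stable}) and Sobolev embedding show that $\chi e_M$
is negligible on $D$.

But $x_*$ is an interior point of $D$, and $\chi=1$ near it. This contradicts $x_*\in\Sigma$. Hence
$\Sigma$ is empty, $Z_Mj\sim\sum_lM^{-2l}u_l$, and (ii) is proved.

\subsection{The critical dimension}

The failure for $d\ge6$ is caused by a complex zero of the symbol of $1-T$, the mechanism discussed
in Ref.~\cite{ASS}. In the setting of (iii), equation (\ref{laplace}) gives
\be
Te^{\omega t}=\Big(\frac{M^2-m^2}{M^2+\omega^2}\Big)^{\alpha}e^{\omega t},\qquad
\mathrm{Re}\,\omega>0,
\ee
with the principal branch. For $d\ge6$ one has $2\pi/\alpha<\pi$. The choice
$\omega^2=(M^2-m^2)e^{2\pi i/\alpha}-M^2$ then gives $Te^{\omega t}=e^{\omega t}$, with
$|\omega|\le CM$ and $\mathrm{Re}\,\omega\ge cM>0$ for large $M$.

Let $\chi(t)$ be a smooth step from zero at $t\le0$ to one at $t\ge1$, and put
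\be
j_M=(1-T)\chi e^{\omega t}=-(1-T)(1-\chi)e^{\omega t}.
\ee
The second form shows that, for $0\le t\le3$, each derivative of $j_M$ is bounded by a power of $M$
times $e^{\mathrm{Re}\,\omega}$. The first form and (\ref{volterra}) give
\be\label{grow}
\chi e^{\omega t}=j_M+\kappa^{-1}M^2Z_Mj_M .
\ee

Suppose that $Z_Mj$ converged as a distribution for every $j$, along some sequence $M\to\infty$. The
uniform boundedness principle would give
$|\langle\psi,Z_Mj\rangle|\le C\|\psi\|_{C^k}\|j\|_{C^k}$ for test functions supported in a fixed
compact set. Pair (\ref{grow}) with $\psi=\psi_0e^{-\omega(t-2)}$, where $\psi_0$ has integral one
and compact support in $2<t<3$. By causality, $j_M$ may be multiplied by a fixed cutoff of compact
support. The left side is $e^{2\omega}$, whereas the right side is bounded by a power of $M$ times
$e^{\mathrm{Re}\,\omega}$. This is impossible for large $M$, and (iii) is proved.

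%%%%%%%%%%%%%%%%
\section{Summary and outlook}\label{secIV}

The hidden constraint of Koch and Mu\~noz is consistent in arbitrary gravitational and
electromagnetic fields, and by (\ref{slice}) it converts the Hamiltonian PI into a Lagrangian one.
The resulting sum over timelike paths exists and has the Klein--Gordon propagator as its limit. In
four dimensions the weight of a step is simply
\be
\frac{(M^2-m^2)^{3/2}}{2\pi^2}\;\frac{\cos M\tau}{\tau}\;e^{i\int A}\,d^4v .
\ee
As in the Euclidean theory, the physical mass $m$ is set by the normalization of a step and differs
from the bare mass.

Formula (\ref{H}) shows how the velocity rotations bear on the curvature coupling. A smooth factor
$a(\tau^2)$ respects them and can only shift the mass. For example, $\cos m_0\tau$ adds $-d\,m_0^2$
to $V$. The coupling is then minimal. If the vertices are instead integrated with the spacetime
volume, then near $v=0$ the factor $a$ is the Jacobian $1-\frac16R_{\mu\nu}v^\mu v^\nu+\dots$. This
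breaks the rotations and adds $-\frac13g^{\mu\nu}R_{\mu\nu}$ to $H$. It is the Lorentzian
counterpart of the Riemannian result of Ref.~\cite{AD}.

Reversing the time orientation gives the advanced propagator. The difference of the two sums
therefore tends to the commutator function. For the free particle this is proportional to
$\mathrm{sgn}(p^0)\,\delta(p^2-m^2)$, which on positive frequencies is the kernel of
Ref.~\cite{KM}. The even kernel and the Feynman propagator depend on a choice of state on a general
spacetime, and we have not constructed them.

The theorem needs neither geodesic completeness nor a sign for $V$. It thus covers Rindler wedges of
any dimension, and Wheeler--DeWitt operators $P+V$ on globally hyperbolic minisuperspaces. Both
directions were proposed in Ref.~\cite{KM}. The extension to spinning particles and to covariant
field theories is not addressed here.

\begin{thebibliography}{99}
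\bibitem{Polyakov} A.~M.~Polyakov, \emph{Gauge Fields and Strings} (Harwood, 1987), Ch.~9;
J.~Ambj{\o}rn, B.~Durhuus, and T.~Jonsson, \emph{Quantum Geometry} (Cambridge, 1997), Ch.~2.
\bibitem{Jorgensen} E.~J{\o}rgensen, Z. Wahrsch. Verw. Gebiete {\bf 32}, 1 (1975).
\bibitem{AD} L.~Andersson and B.~K.~Driver, J. Funct. Anal. {\bf 165}, 430 (1999).
\bibitem{Johnston} S.~Johnston, \emph{Particle propagators on discrete spacetime}, arXiv:0806.3083.
\bibitem{NDS} Nomaan X, F.~Dowker, and S.~Surya, Class. Quantum Grav. {\bf 34}, 124002 (2017).
\bibitem{Kastrati} A.~Kastrati, \emph{Construction of causal set propagators in $2+1$-dimensional
constant-curvature spacetimes from two-link paths}, arXiv:2610.26221.
\bibitem{BBD} A.~Belenchia, D.~M.~T.~Benincasa, and F.~Dowker, Class. Quantum Grav. {\bf 33}, 245018
(2016).
\bibitem{ASS} S.~Aslanbeigi, M.~Saravani, and R.~D.~Sorkin, \emph{Generalized causal set
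d'Alembertians}, arXiv:1403.1622.
\bibitem{KMR} B.~Koch, E.~Mu\~noz, and I.~A.~Reyes, \emph{Symmetries of relativistic world-lines},
arXiv:1706.05386.
\bibitem{KMstep} B.~Koch and E.~Mu\~noz, \emph{The stepwise path integral of the relativistic point
particle}, arXiv:1706.05388.
\bibitem{KMmink} B.~Koch and E.~Mu\~noz, \emph{Path integral of the relativistic point particle in
Minkowski space}, arXiv:2012.15242.
\bibitem{KM} B.~Koch and E.~Mu\~noz, \emph{A hidden constraint on the Hamiltonian formulation of
relativistic worldlines}, arXiv:1901.08673.
\bibitem{Riesz} M.~Riesz, Acta Math. {\bf 81}, 1 (1949).
\bibitem{BGP} C.~B\"ar, N.~Ginoux, and F.~Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and
Quantization} (EMS, 2007).
\bibitem{BS} A.~N.~Bernal and M.~S\'anchez, Commun. Math. Phys. {\bf 257}, 43 (2005).
\bibitem{Strang} G.~Strang, Numer. Math. {\bf 6}, 37 (1964).
\bibitem{Bala} A.~V.~Balakrishnan, Pacific J. Math. {\bf 10}, 419 (1960).
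\bibitem{Hirsch} F.~Hirsch, Ann. Inst. Fourier {\bf 22}, no.~4, 239 (1972).
\bibitem{Ronge} L.~Ronge, \emph{Hadamard expansions for powers of causal Green's operators and
``resolvents''}, arXiv:2304.03011.
\bibitem{DW} N.~V.~Dang and M.~Wrochna, \emph{Complex powers of the wave operator and the spectral
action on Lorentzian scattering spaces}, arXiv:2012.00712.
\end{thebibliography}

\end{document}
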